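\documentclass[12pt]{amsart}
\usepackage{amssymb}
\title{Integral Points on Fano Root Stacks of \boldmath $\mathbb{P}^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\kb}{\bar{k}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\pd}{\mathbb{P}^2_{D,r}}

\begin{document}

\begin{abstract}
A conjecture of Campana predicts that the integral points of a Fano orbifold become Zariski dense over some number field.  We prove this for every Fano stack $\bP^2_{D,r}$ obtained by taking the $r$th root of a smooth plane curve $D$.  The new cases are quintics with $r=2$ and quartics with $r=3$.  If $F$ is the equation of such a curve, we show that $w^r=F(x_0,x_1,x_2)$ has solutions in coprime integers of a fixed number field which are Zariski dense in the plane.
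\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This paper proves Campana's potential density conjecture for the Fano orbifolds whose underlying variety is the projective plane and whose boundary is a smooth curve.  In concrete terms, the problem is to find many coprime triples at which a given ternary form is a perfect power.  For binary forms, the study of this problem through orbifolds goes back to Darmon and Granville \cite{DG,Da}.

Let $F$ be a form of degree $\delta$ over a number field which defines a smooth curve $D\subseteq\bP^2$, and let $r\ge 2$.  The root stack $\pd$ is the plane with an orbifold structure of order $r$ along $D$ \cite{Cad}.  A rational point off $D$ comes from an $S$-integral point of $\pd$ when its intersection multiplicity with $D$ is divisible by $r$ at every prime outside $S$.  Such points are called Darmon points.  If one only asks that the nonzero multiplicities be at least $r$, one gets the larger set of Campana points.  Campana conjectured that the integral points of a special orbifold, and in particular of a Fano orbifold, are Zariski dense after enlarging the field and the finite set $S$ \cite{Cam}.  The conjecture can be stated with either kind of point, and we prove the stronger version.

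The stack $\pd$ is Fano when $\delta(1-1/r)<3$.  This means that $\delta\le 3$, or that $(\delta,r)$ is $(4,2)$, $(4,3)$, or $(5,2)$.  Theorem \ref{main} says that Darmon points are potentially dense in all of these cases, for every smooth $D$.  When $\delta\le 3$, the integral points of the complement of $D$ are already potentially dense, the cubic case being due to Beukers \cite{Beu}.  The case $(4,2)$ follows from known results on rational points of surfaces, because the stack is then a global quotient.  Our contribution is the two remaining cases,
$$w^2=F(x_0,x_1,x_2),\ \ \deg F=5, \qquad\mbox{and}\qquad w^3=F(x_0,x_1,x_2),\ \ \deg F=4.$$
For these we show in Theorem \ref{primitive} that no set $S$ is needed.  There is a number field $K$ such that the solutions in which $x_0,x_1,x_2$ generate the unit ideal of $\sO_K$ are Zariski dense in $\bP^2$.  The coprimality is the whole problem, since $r$ is prime to $\delta$ and any triple can be rescaled to a solution.

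The closest earlier work that we know of concerns boundaries built from hyperplanes and quadrics, where one can prove approximation theorems \cite{NS,MNS}.  In particular, Wei proves weak approximation for Campana points of multiplicity two on $\bP^n$ when the boundary consists of $n+3$ hyperplanes in general position or of two transverse smooth quadrics \cite{We}.  For $n=2$ this includes the quintic made of five lines.  We know of no earlier density theorem for Darmon points on a general quintic with $r=2$ or a general quartic with $r=3$.

A map from a smooth curve lifts to $\pd$ when all of its orders of contact with $D$ are divisible by $r$.  Such a curve of genus $0$ or $1$ can carry infinitely many Darmon points.  Over $\bC$ there is no shortage of orbifold curves (see \cite{CT,LT} for recent general results), but we need infinitely many of them over a single number field.  The obvious families do not help.  For example, the tangent lines of $D$ are covered by curves of genus at most $1$ which lift to $\pd$.  However, they are parametrized by $D$, so only finitely many are defined over a given field.  We therefore look for families parametrized by $\bP^1$.

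For quintics, the family comes from a cubic threefold.  We use its lines of the second type \cite{CG} to show that every smooth quintic is the determinant of a symmetric $3\times 3$ matrix whose cubic entry has a square factor.  This gives a rational family of quartics which are everywhere tangent to $D$ and have two singular points.  Its total space is a K3 surface.  Two of the quartics pass through a general point of the plane, so the surface has two genus $1$ fibrations, and Darmon points can be moved along both.

For quartics, a $3$-torsion line bundle on $D$ gives a rational family of cubics having triple contact with $D$ at four points.  Here we have only one fibration, and we need a suitable multisection.  We find it over an inflectional tangent of $D$.  Not every tangent works, but a count shows that for a good choice of the line bundle at least four do.

The arithmetic tools are known ones.  The use of multisections, and the idea of showing that a multisection is not torsion by making two of its points collide, are due to Bogomolov and Tschinkel \cite{BT1,BT2}.  The combination of two fibrations with Merel's theorem \cite{Me} appears in van Luijk \cite{Lu}.  Moving integral points along curves while controlling finitely many primes is a method used by Hassett and Tschinkel \cite{HT} and by McKinnon and Roth \cite{MR}.

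We do not treat boundaries with several components.  Among the stacks $\pd$ which are not of general type, the only case left open is $(\delta,r)=(6,2)$.  This is the problem of potential density for K3 surfaces of degree $2$, and our method says nothing about it.

Section \ref{sec:points} defines Darmon points and explains how to move them along curves.  Section \ref{sec:quintic} treats quintics, and section \ref{sec:quartic} treats quartics.  These two sections are independent of each other.  In section \ref{sec:main} we deduce the main theorems.
\smallskip

\noindent{\bf Notation and conventions}

We fix a number field $k$ with algebraic closure $\kb\subseteq\bC$.  The form $F\in\sO_k[x_0,x_1,x_2]$ has degree $\delta$ and defines a smooth curve $D$ over $k$.  Geometric constructions are made over $\kb$, so each is defined over a finite extension of $k$.  All places are finite, and their valuations are normalized to have value group $\bZ$.  The genus of an integral curve is its geometric genus.  A polynomial in $t$ of stated degree is regarded as a binary form, so that $t=\infty$ is allowed.

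\section{Integral points on root stacks}
\label{sec:points}

\subsection{Darmon points}

Let $K$ be a finite extension of $k$.  For $x\in\bP^2(K)$ not on $D$ and a place $v$ of $K$, the intersection multiplicity of $x$ with $D$ at $v$ is
$$e_v(x)=v(F(x_0,x_1,x_2))-\delta\min_i v(x_i).$$
This does not depend on the choice of homogeneous coordinates, and it is a locally constant function of $x\notin D$ in the $v$-adic topology.

\begin{definition}
\label{darmon}
Let $S$ be a finite set of places of $K$.  A point $x\in\bP^2(K)$ not on $D$ is a \emph{Darmon point outside $S$} if $r$ divides $e_v(x)$ for all $v\notin S$.  When $S$ is empty we simply call it a \emph{Darmon point}.
\end{definition}

If a variety is equipped with a morphism to $\bP^2$, we call one of its $K$-points a Darmon point when its image is one.  Under a field extension, $e_v(x)$ is multiplied by the ramification index.  So Darmon points remain Darmon points.

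\begin{lemma}
\label{one_point}
Any $x\in\bP^2(K)$ not on $D$ becomes a Darmon point over an extension of degree at most $r$.
\end{lemma}

\begin{proof} Adjoin an $r$th root of an element which has valuation $1$ at each of the finitely many places where $e_v(x)\ne 0$.\end{proof}

\subsection{Divisible curves}

Let $E$ be a smooth, projective, geometrically connected curve.  We call a nonconstant morphism $f:E\to\bP^2$ \emph{divisible} if $f(E)\ne D$ and $f^*D=rZ$ for some divisor $Z$.  These are the nonconstant morphisms with image different from $D$ which lift to $\pd$ \cite{Cad}.

\begin{prop}
\label{propagate}
Let $f:E\to\bP^2$ be a divisible morphism over $K$, and suppose that $E$ has a Darmon point $P$.  Assume that $E$ has genus $0$, or that it has genus $1$ and its Jacobian $J$ has a $K$-point $Q$ of infinite order.  Then $E$ has infinitely many Darmon points.
\end{prop}

\begin{proof} There is a finite set $\Sigma$ of places such that $E$ extends to a smooth projective curve over $\sO_{K,\Sigma}$, $f$ extends to a morphism, and $Z$ extends to an effective Cartier divisor with $f^*\{F=0\}=rZ$.  Every $K$-point of $E$ extends to a section.  Pulling back this equation along the section shows that $r$ divides $e_v(f(P'))$ for all $v\notin\Sigma$ and all $P'\in E(K)$ not in $Z$.

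It is therefore enough to find infinitely many $K$-points which are close to $P$ at every $v\in\Sigma$.  In genus $0$ we have $E\cong\bP^1$, and we use weak approximation.  In genus $1$, the group $\prod_{v\in\Sigma}J(K_v)$ is profinite.  So any neighborhood of the identity contains a subgroup of finite index $N$, and the points $P+jNQ$ for $j\in\bZ$ are as required.\end{proof}

\subsection{Torsion in a family}

Let $\sE\to U$ be a smooth projective family of genus $1$ curves over a curve $U$.  Let $f:\sE\to\bP^2$ be a morphism such that $f^*\sO(1)$ has degree $h>0$ on the fibers.  For a point $P$ on a fiber $E$, let
$$Q(P)=\sO_E(hP)\otimes f^*\sO(-1)\in\Pic^0(E).$$
For $j\ge 1$, let $\sE_j$ be the set of points with $jQ(P)=0$.  This is closed in $\sE$, and it meets each geometric fiber in $h^2j^2$ points.  Merel proved that the order of the torsion subgroup of an elliptic curve over a number field is bounded in terms of the degree of the field \cite{Me}.  This gives the following.

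\begin{lemma}
\label{merel}
For every $d$ there is an integer $j(d)\ge 1$ with the following property.  If the family and $f$ are defined over $K$, $[K:\bQ]\le d$, and $P\in\sE(K)$ is not in $\sE_{j(d)}$, then $Q(P)$ has infinite order.
\end{lemma}

\section{Square roots of quintics}
\label{sec:quintic}

\subsection{Preliminaries}

In this section $\delta=5$ and $r=2$.  The curve $D$ has genus $6$, so it has $2016$ odd theta characteristics.  By Clifford's theorem, each has $h^0=1$ or $h^0=3$.  The only $g^2_5$ on $D$ is the one cut out by lines \cite[Ch.~I, App.~A]{ACGH}, so there is a theta characteristic with $h^0=1$.  By \cite[4.2]{Bea}, such a theta characteristic gives an expression $F=\det M$ over $\kb$ with
$$M=\left(\begin{array}{ccc} l_1 & l_2 & q_1\\ l_2 & l_3 & q_2\\ q_1 & q_2 & c\end{array}\right),$$
where the $l_i$ are linear forms, the $q_i$ are quadratic, and $c$ is cubic.  Explicitly,
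\begin{equation}
\label{eq:det}
F=(l_1l_3-l_2^2)c-l_1q_2^2+2l_2q_1q_2-l_3q_1^2.
\end{equation}
Since $D$ is smooth, $M$ has rank exactly $2$ at every point of $D$.

Give $\bP^4$ the coordinates $y_1,y_2,x_0,x_1,x_2$, and let $V$ be the cubic threefold defined by
$$\Phi=l_1y_1^2+2l_2y_1y_2+l_3y_2^2+2q_1y_1+2q_2y_2+c.$$
It contains the line $\ell=\{x_0=x_1=x_2=0\}$.  The plane through $\ell$ corresponding to $x\in\bP^2$ meets $V$ in $\ell$ and the conic with matrix $M(x)$.  We will use two kinds of coordinate change.  Adding linear forms in $x$ to $y_1$ and $y_2$ replaces $M$ by a congruent matrix of the same shape with the same determinant.  A linear change of $y_1,y_2$ does the same, except that it multiplies the determinant by a constant.

\begin{lemma}
\label{V_smooth}
$V$ is smooth.
\end{lemma}

\begin{proof} Suppose that $(y_1,y_2,x)$ is a singular point with $x\ne 0$.  The vanishing of $\Phi$ and of its derivatives in $y_1$ and $y_2$ says that the column vector $y=(y_1,y_2,1)$ is in the kernel of $M(x)$.  So $x\in D$, and the adjugate of $M(x)$ is a multiple of $yy^T$.  Then $dF$ at $x$ is a multiple of $y^T(dM)y$.  This is the derivative of $\Phi$ in $x$, so it is zero, contradicting the smoothness of $D$.

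If $V$ is singular at a point of $\ell$, we may take the point to be $(y_1,y_2)=(1,0)$.  Then $l_1=0$, so $F\in(l_2,q_1)^2$ by (\ref{eq:det}).  Hence $D$ is singular at any common zero of $l_2$ and $q_1$, which is again a contradiction.\end{proof}

\subsection{Lines of the second type}

Let $L\subseteq V$ be a line and $\widehat{L}\subseteq\kb^5$ the corresponding subspace.  Differentiation gives a linear map of three-dimensional spaces
$$\gamma_L:\kb^5/\widehat{L}\to H^0(L,\sO(2)),\qquad z\mapsto\partial_z\Phi\vert_L.$$
Since $V$ is smooth, its image has no base points, so its rank is at least $2$.  Following \cite{CG}, we say that $L$ is of the \emph{second type} if the rank is $2$.  The kernel then defines a plane $\Pi_L\supseteq L$, and $\Phi\vert_{\Pi_L}$ vanishes doubly along $L$.

There are infinitely many such lines.  Indeed, the scheme of lines on $V$ is nonempty and projective, and it has dimension at least $2$ because it is cut out by a section of a rank $4$ bundle on a Grassmannian of dimension $6$.  The determinant of $\gamma_L$ is a section of the square of the Pl\"ucker line bundle, which is ample.  So its zero locus has positive dimension.

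\begin{lemma}
\label{meets_l}
Only finitely many lines of the second type meet $\ell$.
\end{lemma}

\begin{proof} A line $L\ne\ell$ on $V$ which meets $\ell$ is a component of the conic over some $x\in D$, and there are at most two such lines for each $x$.  If the lemma is false, there is thus an irreducible curve of such lines, all of the second type, which dominates $D$.  Work over $\bC$, and choose a local parameter $s$ at a general point of this curve.  Let the line $L_s$ be spanned by $p(s)\in\widehat{\ell}$ and a vector $z(s)$ with $x$-component $x(s)$.  Then $x(0)$ and $x'(0)$ are linearly independent.

The point $[p(s)]\in\ell$ is not constant.  Otherwise all the $L_s$ would lie in the tangent hyperplane to $V$ at this point.  That hyperplane contains $\ell$, so $D$ would lie in a line.  Hence $p(0)$ and $p'(0)$ span $\widehat{\ell}$, and $p'(0)$ and $z'(0)$ are linearly independent modulo $\widehat{L_0}$.

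Differentiating the identity $\Phi(\alpha p(s)+\beta z(s))=0$ at $s=0$ gives
$$\alpha\,\gamma_{L_0}(p'(0))+\beta\,\gamma_{L_0}(z'(0))=0,$$
where $\alpha,\beta$ are the coordinates on $L_0$.  So $\gamma_{L_0}(p'(0))=\beta g$ and $\gamma_{L_0}(z'(0))=-\alpha g$ for some linear form $g$.  If $g=0$, then $\gamma_{L_0}$ has rank at most $1$.  If $g\ne 0$, then these two forms span the image of $\gamma_{L_0}$, and the image has a base point.  Both are impossible.\end{proof}

\begin{lemma}
\label{plane_meets_l}
There are only finitely many lines $L$ of the second type such that $L$ is disjoint from $\ell$ and $\Pi_L$ meets $\ell$.
\end{lemma}

\begin{proof} Such a line is the graph $(y_1,y_2)=(a_1,a_2)$ of a pair of linear forms on a line $\Lambda\subseteq\bP^2$.  Change coordinates so that $a_1=a_2=0$ and $\Pi_L\cap\ell$ is the point $(y_1,y_2)=(1,0)$.  Then $\Phi$ and $\partial\Phi/\partial y_1$ vanish on $L$, which says that $c$ and $q_1$ vanish on $\Lambda$.  By (\ref{eq:det}), $F\vert_\Lambda$ is a nonzero multiple of $l_1q_2^2$.  Let $Z\subseteq\Lambda$ be the degree $2$ divisor of $q_2$.  We have $2Z\le D\vert_\Lambda$, and the vector $(a_1,a_2,1)$ is in the kernel of $M\vert_Z$.  These two statements do not depend on the coordinates.

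The curve $D$ has finitely many bitangents and inflectional tangents, so there are finitely many possibilities for $(\Lambda,Z)$.  Since $M$ has rank $2$ at the points of $Z$, the kernel of $M\vert_Z$ contains at most one vector with last entry $1$.  A linear form on $\Lambda$ is determined by its restriction to $Z$.  Therefore $(\Lambda,Z)$ determines $L$.\end{proof}

\begin{prop}
\label{normal_form}
We can choose $M$ so that $F=\det M$ and $c=m^2n$, where $m$ and $n$ are nonzero linear forms.  The forms $m$, $q_1$, and $q_2$ then have no common zero.
\end{prop}

\begin{proof} By the last two lemmas, there is a line $L$ of the second type with $\Pi_L$ disjoint from $\ell$.  After adding linear forms in $x$ to $y_1$ and $y_2$, this plane is $y_1=y_2=0$.  The restriction of $\Phi$ to it is $c$, so $c=m^2n$, where $m$ is the equation of $L$.  If $n=0$, then $F\in(q_1,q_2)^2$ and $D$ is singular.  The last statement holds because $F\in(m,q_1,q_2)^2$.\end{proof}

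\subsection{Contact quartics}

From now on $M$ is as in Proposition \ref{normal_form}.  Let
$$\lambda_t=l_1+2tl_2+t^2l_3,\qquad \mu_t=l_2+tl_3,\qquad \rho_t=q_1+tq_2,$$
and let $C_t$ be the quartic defined by $\rho_t^2-\lambda_tc$.  We write this polynomial as $A_2t^2+2A_1t+A_0$.  Expanding and using (\ref{eq:det}) gives
\begin{equation}
\label{eq:disc}
A_1^2-A_0A_2=-cF=-m^2nF.
\end{equation}
The right hand side is not a square, so $A_2\ne 0$.

\begin{lemma}
\label{quartic_divisible}
For all but finitely many $t$, every component of $C_t$ has genus at most $1$ and its normalization is divisible.
\end{lemma}

\begin{proof} The forms $\rho_t$ cut out a pencil without base points on the line $m=0$, so for general $t$ there are two distinct points with $\rho_t=m=0$.  Since $c=m^2n$, the quartic $C_t$ is singular at both.  So if $C_t$ is integral, its genus is at most $1$.  Otherwise its components have degree at most $3$, and the same bound holds.

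Equation \ref{eq:det} can be rewritten as
$$F=-l_3(\rho_t^2-\lambda_tc)-(\mu_t^2c-2\mu_t\rho_tq_2+\lambda_tq_2^2).$$
It follows that on $C_t$ we have
$$\lambda_tF=-(\mu_t\rho_t-\lambda_tq_2)^2\qquad\mbox{and}\qquad cF=-(\mu_tc-\rho_tq_2)^2.$$
So $F$ vanishes to even order on every branch of $C_t$, except possibly at points of $D$ where $\lambda_t=c=0$, and hence $\rho_t=0$.  There are finitely many points of $D$ with $c=0$.  The matrix $M$ is nonzero at each of them, so $\lambda_t$ and $\rho_t$ both vanish there for only finitely many $t$.\end{proof}

Let $Y$ be the minimal resolution of the double plane $w^2=-nF$, let $\pi:Y\to\bP^2$ be the projection, and let $\sigma$ be the covering involution.  The branch curve is a sextic which is the union of two smooth curves, so its singularities are of type $A$.  Therefore $Y$ is a K3 surface.  By (\ref{eq:disc}), the rational function
$$\tau=\frac{-A_1+mw}{A_2}$$
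on $Y$ is a root of $A_2t^2+2A_1t+A_0$.  Let $\tau'=\tau\circ\sigma$ be the other root.

\begin{prop}
\label{two_fibrations}
Both $\tau$ and $\tau'$ are morphisms $Y\to\bP^1$ whose general fibers are smooth connected curves of genus $1$ on which $\pi$ is divisible.  Moreover, $\tau$ is nonconstant on every smooth fiber of $\tau'$.
\end{prop}

\begin{proof} Let $Y'\to Y$ be a sequence of blowups which resolves $\tau$.  A general fiber $E$ of $Y'\to\bP^1$ is a disjoint union of smooth curves, and these have positive genus because $Y$ is not ruled.  Since $\tau$ generates the function field of $Y$ over that of $\bP^2$, the map $(\pi,\tau)$ is birational onto its image.  So the components of $E$ map birationally to distinct components of some $C_t$.  A quartic has at most one component of positive genus.  By Lemma \ref{quartic_divisible}, $E$ is connected of genus $1$ and $E\to\bP^2$ is divisible.

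By adjunction, $K_{Y'}\cdot E=0$.  The canonical class of $Y'$ is represented by an effective divisor whose support is the whole exceptional locus of $Y'\to Y$.  So $E$ misses this locus, and $\tau$ is a morphism on $Y$.  Applying $\sigma$ gives the same results for $\tau'$.

If the last statement fails, then the fibers of $\tau$ and $\tau'$ have intersection number $0$, so $\sigma$ permutes the fibers of $\tau$.  Now $\sigma$ fixes pointwise a curve isomorphic to $D$.  This curve has genus $6$, so it is not contained in a fiber, and hence it meets every fiber.  Thus $\sigma$ preserves each fiber and $\tau'=\tau$.  This contradicts $mw\ne 0$.\end{proof}

\subsection{Density}

\begin{thm}
\label{quintic}
If $\delta=5$ and $r=2$, then there is a finite extension $K$ of $k$ over which the Darmon points are Zariski dense in $\bP^2$.
\end{thm}

\begin{proof} Let $k_1$ be a finite extension of $k$ over which $M$, $m$, and $n$ are defined, and let $d=4[k_1:\bQ]$.  Let $U\subseteq\bP^1$ be a dense open set, defined over $k_1$, over which the fibers of $\tau$ are smooth and divisible.  Let $\sE=\tau^{-1}(U)$.  Let $W$ be the union of $Y\setminus\sE$, $\sE_{j(d)}$, $\pi^{-1}(D)$, and their images under $\sigma$.  This is a proper closed subset of $Y$.

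Choose a point of $\bP^2(k_1)$ outside $\pi(W)$.  It lifts to a point $P$ of $Y$ over an extension of degree at most $2$.  By Lemma \ref{one_point}, $P$ is a Darmon point over a field $K$ with $[K:\bQ]\le d$.

By Lemma \ref{merel} and Proposition \ref{propagate}, both fibers through any Darmon point of $Y(K)$ outside $W$ contain infinitely many Darmon points.  Apply this first to $P$ and the fiber $E'$ of $\tau'$ through it.  Since $E'\not\subseteq W$, infinitely many Darmon points of $E'$ lie outside $W$.  By Proposition \ref{two_fibrations}, these lie on infinitely many different fibers of $\tau$.  Each of these fibers contains infinitely many Darmon points, so the Darmon points are Zariski dense in $Y$.  Their images are then dense in $\bP^2$.\end{proof}

\section{Cube roots of quartics}
\label{sec:quartic}

\subsection{Preliminaries}

In this section $\delta=4$ and $r=3$, so $\sO_D(1)$ is the canonical bundle.  The tangent line at a flex $p$ cuts out a divisor $3p+p'$.  We call $p$ \emph{ordinary} if $p'\ne p$, and a \emph{hyperflex} otherwise.  If there are $n_1$ ordinary flexes and $n_2$ hyperflexes, then
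\begin{equation}
\label{eq:flexes}
n_1+2n_2=24.
\end{equation}

\begin{lemma}
\label{choose_eta}
There is a line bundle $\eta$ of order $3$ on $D$ such that $A=\eta(1)$ has the following properties.
\begin{enumerate}
  \item The linear system $|A|$ is a pencil without base points.
  \item At least $12$ flexes $p$ are either hyperflexes or satisfy $h^0(A(-p-p'))=0$.
\end{enumerate}
\end{lemma}

\begin{proof} For any nontrivial $\eta$ of degree $0$, Riemann-Roch gives $h^0(\eta(1))=2$, and $\eta(1)$ has a base point if and only if $\eta\cong\sO(s-s')$ for some points $s,s'$.  If such an $\eta$ has order $3$, then $3s\sim 3s'$.  So $|3s|$ is a $g^1_3$, and $s$ and $s'$ are flexes.  This accounts for at most $24\cdot 23=552$ of the $728$ line bundles of order $3$.  Choose $\eta$ among the others.  Then both $\eta(1)$ and $\eta^{-1}(1)$ have property (1).

Let $p$ be an ordinary flex.  We claim that $\eta(1)(-p-p')$ and $\eta^{-1}(1)(-p-p')$ cannot both be effective.  If they were represented by effective divisors $Z_1$ and $Z_2$, then
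$$Z_1+Z_2\sim 2(3p+p')-2p-2p'=4p.$$
Since $p$ is ordinary, $h^0(4p)=h^0(3p)=2$, so $p$ is a base point of $|4p|$.  Hence one of the $Z_i$ equals $p+s$ for some $s$.  This gives $\eta^{\pm 1}\cong\sO(s-p)$, contrary to our choice.

After replacing $\eta$ by its inverse if necessary, at least half of the ordinary flexes therefore satisfy $h^0(A(-p-p'))=0$.  By (\ref{eq:flexes}), $n_1/2+n_2=12$.\end{proof}

We fix such an $\eta$, an isomorphism $A^3\cong\sO_D(3)$, and a basis $a,b$ of $H^0(A)$.  Let $\varphi=-a/b$, which is a morphism $D\to\bP^1$ of degree $4$.

\subsection{Contact cubics}

Restriction identifies cubic forms with sections of $\sO_D(3)$.  For $0\le i\le 3$, let $c_i$ be the cubic form which restricts to $a^{3-i}b^i$.  Let $C_t$ be the cubic defined by
\begin{equation}
\label{eq:cubic}
c_0+3tc_1+3t^2c_2+t^3c_3.
\end{equation}
This form restricts to $(a+tb)^3$, so $C_t$ cuts out the divisor $3\varphi^*(t)$ on $D$.  A change of the basis $a,b$ only reparametrizes the family.

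\begin{prop}
\label{bad_points}
There is a set $B\subseteq D$ of at most $8$ points with the following properties.
\begin{enumerate}
  \item If $z\in D\setminus B$, then $C_{\varphi(z)}$ is smooth at $z$.
  \item The discriminant of (\ref{eq:cubic}) with respect to $t$ is $F^2G$, where $G$ is a quartic form with no zeros on $D\setminus B$.
\end{enumerate}
\end{prop}

\begin{proof} The coefficients of the Hessian of the binary cubic (\ref{eq:cubic}) vanish on $D$.  So there are quadratic forms $g_i$ with
$$c_0c_2-c_1^2=Fg_0,\qquad c_0c_3-c_1c_2=Fg_1,\qquad c_1c_3-c_2^2=Fg_2.$$
They satisfy $c_2g_0-c_1g_1+c_0g_2=0$, which on $D$ gives $b^2g_0-abg_1+a^2g_2=0$.  Since $a$ and $b$ have no common zero, it follows that on $D$,
$$g_0+tg_1+t^2g_2=(a+tb)(\alpha+t\beta)$$
for some sections $\alpha,\beta$ of $A^{-1}(2)$.  Let $B$ be the zero set of $a\beta-b\alpha\in H^0(\sO_D(2))$.  The Hessian is a covariant, so $B$ does not depend on the basis.

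To prove that $B$ has at most $8$ points, we must show that $a\beta-b\alpha\ne 0$.  Otherwise $(\alpha,\beta)$ is the product of $(a,b)$ with a section of $A^{-2}(2)\cong\eta^{-2}$.  This bundle has no nonzero sections, so the $g_i$ vanish on $D$ and hence are zero.  Write $c_1/c_0=l'/l$ in lowest terms.  The form $l$ is nonconstant because $b/a$ is.  We have $c_3=c_0(l'/l)^3$, so $l^3$ divides $c_0$.  Thus $l$ is linear, and it has the same divisor on $D$ as $a$.  This implies that $\eta$ is trivial, a contradiction.

The discriminant of a binary cubic is a nonzero constant multiple of the discriminant of its Hessian, which is $F^2(g_1^2-4g_0g_2)$.  On $D$ we have $g_1^2-4g_0g_2=(a\beta-b\alpha)^2$.  This proves (2).

For (1), choose the basis so that $a(z)=0$.  Then $C_{\varphi(z)}$ is defined by $c_0$.  The forms $c_0,c_1,c_2$ vanish at $z$, while $c_3$ does not.  Also $g_1(z)=b(z)\alpha(z)\ne 0$, since $z\notin B$.  Differentiating the equation $c_0c_3-c_1c_2=Fg_1$ at $z$ gives $c_3(z)\,dc_0=g_1(z)\,dF\ne 0$.\end{proof}

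\begin{cor}
\label{cubic_divisible}
For all but finitely many $t$, the cubic $C_t$ is geometrically integral and its normalization is divisible.
\end{cor}

\begin{proof} Suppose that $\varphi^*(t)$ is reduced and disjoint from $B$.  Then $C_t$ is smooth at each point of $C_t\cap D$ and has contact of order $3$ there.  A component of degree $e$ therefore has $4e\equiv 0\pmod 3$, so $e=3$.\end{proof}

\subsection{A multisection}

By Lemma \ref{choose_eta} and Proposition \ref{bad_points}, we can choose a flex $p\notin B$ such that either $p$ is a hyperflex or $\varphi(p)\ne\varphi(p')$.  We take the basis so that $a(p)=0$, or equivalently $\varphi(p)=0$.  Let $T$ be the tangent line at $p$, and let
$$\Gamma\subseteq T\times\bP^1$$
be the curve of bidegree $(3,3)$ defined by (\ref{eq:cubic}).  Its fiber over $t\in\bP^1$ is $T\cap C_t$.  Let $o=(p,0)$.

\begin{lemma}
\label{triple_point}
The curve $\Gamma$ is reduced and has a triple point at $o$.  It meets the two rulings through $o$ only at $o$, and each of its components dominates both $T$ and $\bP^1$.
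\end{lemma}

\begin{proof} The length $3$ subschemes of $T$ and $D$ supported at $p$ coincide.  So $c_i\vert_T$ vanishes to order at least $3-i$ at $p$.  Since $c_3(p)\ne 0$, the multiplicity of $\Gamma$ at $o$ is exactly $3$, and $\Gamma$ does not contain $\{p\}\times\bP^1$.

Suppose that $\Gamma$ contains $T\times\{0\}$, so that $T\subseteq C_0$.  If $p$ is ordinary, then $p'\in C_0$ and $\varphi(p')=0$, contrary to our choice of $p$.  If $p$ is a hyperflex, then $C_0$ has contact of order $4$ with $D$ at $p$, because it is smooth there.  This is impossible, since its orders of contact are divisible by $3$.

Each ruling has intersection number $3$ with $\Gamma$, so the two rulings through $o$ meet $\Gamma$ only at $o$.  Any other ruling meets one of these two away from $o$, so it is not a component of $\Gamma$.  Finally, $\Gamma$ is reduced because $G(p)\ne 0$, which implies that the discriminant $F^2G$ does not vanish identically on $T$.\end{proof}

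\begin{prop}
\label{multisection}
For each component $\Gamma_1$ of $\Gamma$, there is a smooth genus $1$ curve $E$ and a finite morphism $E\to\Gamma_1$ such that the composition $E\to T\subseteq\bP^2$ is divisible.
\end{prop}

\begin{proof} Let $N$ be the normalization of $\Gamma_1$.  Since $D\vert_T=3p+p'$, the pullback of $D$ to $N$ has multiplicity divisible by $3$ except possibly at the points over $p'$.  There are at most three of these.  If $N$ is rational, we take $E$ to be a cyclic triple cover of $N$ branched at three points which include them.

Suppose that $N$ is not rational.  Embed $T\times\bP^1$ as a quadric surface and project from $o$.  By Lemma \ref{triple_point}, this maps $\Gamma$ birationally onto a plane cubic.  This cubic has a component which is not rational, so it is smooth and equal to $N$.  We take $E=N$.  The morphism $N\to T$ has degree $3$, so it suffices to show that there is only one point over $p'$.

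If $p$ is ordinary, then the only point of $\Gamma$ over $p'$ is $(p',\varphi(p'))$.  This is not on a ruling through $o$, so the projection is an isomorphism near it.  Hence it is a smooth point of $\Gamma$ and has one preimage in $N$.  If $p$ is a hyperflex, then $p'=p$, and the points of $N$ over $o$ correspond to the distinct lines in the tangent cone of $\Gamma$ at $o$.  In this case the length $4$ subschemes of $T$ and $D$ at $p$ coincide.  So the tangent cone is defined by the leading term of $(a+tb)^3$, and it is a triple line.\end{proof}

It remains to produce points of infinite order.  For the rest of this subsection, assume that the general $C_t$ is smooth, and let $\sE\subseteq\bP^2\times U$ be the family of smooth members.

\begin{prop}
\label{nontorsion}
There is a component of $\Gamma$ whose generic point lies in none of the sets $\sE_j$.
\end{prop}

\begin{proof} Otherwise a single $\sE_j$ contains the generic points of all the components.  Make the base change $t=s^6$ to $R=\kb[[s]]$, and let $\mathcal{C}\subseteq\bP^2_R$ be the resulting cubic.  By Lemma \ref{triple_point}, $\Gamma\to\bP^1$ is finite of degree $3$ and $\Gamma$ is reduced.  So $\Gamma$ gives three distinct sections $P_1,P_2,P_3$ of $\mathcal{C}$, and all of them specialize to $p\in C_0$.  On the generic fiber we have
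$$3j(P_1-P_2)=jQ(P_1)-jQ(P_2)=0.$$
If we take $P_2$ as the origin, $P_1$ is therefore a nonzero torsion point.

Since $p\notin B$, both sections lie in the locus where $\mathcal{C}$ is smooth over $R$.  By the N\'eron mapping property, this locus maps to the N\'eron model of the generic fiber.  So $P_1$ reduces to the identity in the N\'eron model.  But multiplication by $3j$ on this model is \'etale, because the residue characteristic is $0$ \cite[\S 7.3]{BLR}.  A section which is killed by $3j$ and reduces to the identity is thus zero, and we have a contradiction.\end{proof}

\subsection{Density}

\begin{thm}
\label{quartic}
If $\delta=4$ and $r=3$, then there is a finite extension $K$ of $k$ over which the Darmon points are Zariski dense in $\bP^2$.
\end{thm}

\begin{proof} If the general $C_t$ is smooth, let $\Gamma_1$ be a component as in Proposition \ref{nontorsion}.  Otherwise let $\Gamma_1$ be any component of $\Gamma$.  Take $E\to\Gamma_1$ as in Proposition \ref{multisection}.  Choose $K$ so that the $c_i$, the line $T$, and $E\to\Gamma_1$ are defined over $K$, the Jacobian of $E$ has a $K$-point of infinite order, and $E$ has a Darmon point.  The last condition can be met by Lemma \ref{one_point}.  By Proposition \ref{propagate}, there are infinitely many points $(x,t)\in\Gamma_1(K)$ for which $x$ is a Darmon point.

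We claim that for all but finitely many of these, $C_t$ contains infinitely many Darmon points.  By Corollary \ref{cubic_divisible}, we may assume that $C_t$ is geometrically integral with divisible normalization.  Since $\Gamma$ is reduced, we may also assume that $T$ meets $C_t$ in three distinct points.  Then $x$ is a smooth point of $C_t$, so it gives a Darmon point of the normalization.  If the general $C_t$ is singular, the normalization has genus $0$ and Proposition \ref{propagate} proves the claim.  If it is smooth, let $d=[K:\bQ]$.  Only finitely many points of $\Gamma_1$ lie in $\sE_{j(d)}$, and for the others the claim follows from Lemma \ref{merel} and Proposition \ref{propagate}.

The morphism $\Gamma_1\to\bP^1$ is finite, and different values of $t$ give different cubics.  So the closure of the set of Darmon points contains infinitely many curves, and hence it is $\bP^2$.\end{proof}

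\section{The main theorems}
\label{sec:main}

\subsection{Coprime solutions}

\begin{thm}
\label{primitive}
Let $(\delta,r)$ be $(5,2)$ or $(4,3)$.  There is a finite extension $K$ of $k$ with the following property.  The points $[x_0:x_1:x_2]$ such that $x_0,x_1,x_2$ generate the unit ideal of $\sO_K$ and $F(x_0,x_1,x_2)$ is the $r$th power of a nonzero element of $\sO_K$ are Zariski dense in $\bP^2$.
\end{thm}

\begin{proof} Let $K_0$ be the field given by Theorem \ref{quintic} or \ref{quartic}, and let $K$ be its Hilbert class field.  If $x$ is a Darmon point over $K_0$ and $\mathfrak{a}$ is the fractional ideal generated by its coordinates, then $(F(x))=\mathfrak{a}^\delta\mathfrak{b}^r$ for an integral ideal $\mathfrak{b}$.  Both $\mathfrak{a}$ and $\mathfrak{b}$ become principal in $K$.  So we can rescale the coordinates so that they generate the unit ideal and $F(x)=\varepsilon w^r$, where $w\in\sO_K$ and $\varepsilon$ is a unit.  Choose $j$ with $\delta j\equiv -1\pmod r$ and multiply the coordinates by $\varepsilon^j$.\end{proof}

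\subsection{Campana's conjecture}

\begin{thm}
\label{main}
Let $D\subseteq\bP^2$ be a smooth curve of degree $\delta$ over a number field $k$, and let $r\ge 2$.  Suppose that $\pd$ is Fano, or that $(\delta,r)=(4,4)$.  Then there are a finite extension $K$ of $k$ and a finite set $S$ of places of $K$ such that the Darmon points outside $S$ are Zariski dense in $\bP^2$.  The same is therefore true of the Campana points.
\end{thm}

\begin{proof} The cases $(5,2)$ and $(4,3)$ are Theorems \ref{quintic} and \ref{quartic}.  The others follow from known results, as we now recall.

If $\delta\le 3$, then for suitable $K$ and $S$ the points with $e_v(x)=0$ for all $v\notin S$ are already dense.  For $\delta=3$ this is the potential density of integral points on the complement of a smooth plane cubic \cite{Beu} (see also \cite{HT}).  For $\delta\le 2$, we enlarge $K$ and $S$ so that there are infinitely many $S$-units and so that $F$ is $x_0$ or $x_0x_2-x_1^2$ in suitable coordinates over $\sO_{K,S}$.  Then we use the points $[1:y:y^2+\varepsilon]$, where $y$ is an $S$-integer and $\varepsilon$ is an $S$-unit.

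Finally, suppose that $\delta=4$ and $r$ is $2$ or $4$.  The K3 surface $w^4=F$ is a double cover of the del Pezzo surface $z^2=F$.  A general fiber of a conic bundle on the latter meets the branch curve in four points, so the K3 surface has a genus $1$ fibration.  By \cite{BT2}, the rational points of a K3 surface with such a fibration are Zariski dense over some finite extension $K$.  The image of any such point with $w\ne 0$ has $e_v$ divisible by $4$ for every $v$.\end{proof}

\end{document}
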